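\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Minimal Torsion Curves via Complex Conjugation}
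\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourdon, Ryalls, and Watson determined the least degree of a point on $X_1(\ell^k)$ in a geometric isogeny class with complex multiplication (CM), and the least odd degree in a non-CM class containing a rational $j$-invariant. We give simpler proofs of both theorems, including the exact value for every class. In the CM case, the answer comes from the norm and trace of one endomorphism. In the non-CM case, an eigenbasis for complex conjugation gives a single degree formula for all odd $\ell$, and a determinant argument settles $\ell=2$.
\end{abstract}

\maketitle

\section{Introduction}

A non-cuspidal point of the modular curve $X_1(N)$ is a pair $(E,P)$, where $E$ is an elliptic curve and $P$ has order $N$. Fix a $\overline{\Q}$-isogeny class $\EE$ of elliptic curves. How small can the degree of such a point be if $E\in\EE$? Bourdon, Ryalls, and Watson \cite{BRW} posed this question, and they call a curve attaining the minimum a \textbf{minimal torsion curve} of level $N$. Their two main theorems concern prime-power levels. The purpose of this paper is to prove both more simply. The first treats CM classes.

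\begin{thm}[{\cite[Theorem 1.1 and Propositions 9.1--9.3]{BRW}}]\label{ThmCM}
Let $\EE$ be the class of elliptic curves with CM by an order in the imaginary quadratic field $K$, which has discriminant $\Delta_K$, class number $h_K$, and $w_K$ roots of unity. Let $\ell$ be prime and $k\geq1$. The least degree of a point on $X_1(\ell^k)$ associated to $\EE$ is $h_K$ if $\ell$ is ramified and $\ell^k\leq 3$. Otherwise it is
\[
\frac{h_K}{w_K}\cdot
\begin{cases}
2\ell^{k-1}(\ell-1) & \text{if $\ell$ is split},\\
\ell^{\lfloor 3(k-1)/2\rfloor}(\ell^2-1) & \text{if $\ell$ is odd and inert},\\
3\cdot 2^{\lfloor 3(k-1)/2\rfloor+1} & \text{if $\ell=2$ is inert},\\
2^{\lfloor 3(k-1)/2\rfloor+1} & \text{if $\ell=2$ and $\ord_2\Delta_K=2$},\\
\ell^{\lfloor 3k/2\rfloor-1}(\ell-1) & \text{in the other ramified cases}.
\end{cases}
\]
If $\ell$ is split, the minimum is attained by a curve with CM by $\OO_K$, whose $j$-invariant has degree $h_K$. If not, it is attained by a curve whose CM order has conductor $\ell^{\lfloor k/2\rfloor}$, and the $j$-invariants $j_{min}$ of all minimal torsion curves satisfy $[\Q(j_{min}):\Q]\to\infty$ as $k\to\infty$.
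\end{thm}

Our proof writes down a point of least degree.

\begin{ex}
Take $K=\Q(\sqrt{-3})$, $\ell=3$, and $k\geq2$. With $\beta=3^{\lfloor k/2\rfloor}(3^k+\sqrt{-3})/2$, the pair $(\C/\Z[\beta],\,\beta/3^k)$ attains the minimum, which is $3^{\lfloor 3k/2\rfloor-2}$.
\end{ex}

The second theorem treats \textbf{rational} classes, meaning those containing a curve with $j$-invariant in $\Q$. Put $j_7=3^3\cdot5\cdot7^5/2^7$.

\begin{thm}[{\cite[Theorem 1.2]{BRW}}]\label{ThmOdd}
Let $\EE$ be a rational non-CM class, and let $x\in X_1(\ell^k)$ be a point of odd degree associated to $\EE$. Then $\ell\leq13$, and $k\leq 3$ if $\ell=2$. The degree of $x$ is divisible by the number below, which in each column is attained by some class.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
\ell=2&\ell=3&\ell=5&\ell=7,\ j_7\notin j(\EE)&\ell=7,\ j_7\in j(\EE)&\ell=11&\ell=13\\ \hline
1&3^{\max(0,2k-4)}&5^{\max(0,2k-3)}&7^{2k-2}&9\cdot7^{\max(0,2k-3)}&5\cdot11^{2k-2}&3\cdot13^{2k-2}
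\end{array}
\]
The least odd degree for each individual class is given by Propositions \ref{PropLarge}, \ref{PropThree}, and \ref{PropTwo}. It is attained by a curve which has rational $j$-invariant or is $\ell$-isogenous to such a curve.
\end{thm}

The same setup gives a short proof of the remaining theorem in the introduction of \cite{BRW}.

\begin{thm}[{\cite[Theorem 1.4]{BRW}}]\label{ThmBounded}
Let $\EE$ be a rational non-CM class and $\ell$ a prime. There is a constant $C$ such that, for every $k$, some minimal torsion curve of level $\ell^k$ has an isogeny of degree at most $C$ to a curve with rational $j$-invariant.
\end{thm}

\subsection{General Approach.}
In \cite{BRW}, Theorem \ref{ThmCM} is deduced from Bourdon and Clark's determination of the least degree for each separate order \cite{BC1,BC2}. We need only the main theorem of complex multiplication and the class number formula. The idea is to sort points by the order $R$ of endomorphisms preserving $\langle P\rangle$, rather than by $\End(E)$. This order determines the degree up to a factor of $2$. It has a generator which kills $P$, and the norm and trace of that generator give all the lower bounds.

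The original proof of Theorem \ref{ThmOdd} uses results of \cite{BN}, tables of mod $\ell$ images, the classification of $2$-adic images, an analysis of eight cases at $\ell=3$, and Magma computations at $\ell=2,3,7$. We start instead from the fact that a Galois orbit of odd size contains a point fixed by complex conjugation. For odd $\ell$ these points can be listed in an eigenbasis, and their degrees are given by one formula (Proposition \ref{PropFormula}). Since the formula is exact, it gives the lower bounds and the curves attaining them at the same time. For $\ell=2$ we need only Mazur's torsion theorem and the surjectivity of the determinant.

As in \cite{BRW}, we rely on known results about isogenies of elliptic curves over $\Q$. They are collected in Theorem \ref{ThmInput}. Some of them were proved with computer assistance, but the deductions made here require none.

\subsection{Other Related Work.}
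The three theorems above are due to Bourdon, Ryalls, and Watson, and several of our tools also have precedents. The description of CM points on $X_0(N)$ by the ring class field of $R$ is classical; see \cite[\S4.6]{CJ}. Clark \cite{Clark} and Clark and Saia \cite{CS} use isogeny volcanoes to describe the CM points on $X_0(N)$ and $X_1(N)$ in much greater detail than Lemma \ref{LemCMDegree} does. Lemma \ref{LemConductor} is a version of the necessary conditions for cyclic isogenies found by Kwon \cite{Kwon} and in \cite{BC1}. Real points are used to study CM torsion in \cite{BCS}.

Working in an eigenbasis for complex conjugation is a standard device for odd Galois representations, as in \cite{Wiles}. Lemma \ref{LemLattice} is the lattice form of a known fact about fields of definition of isogenies \cite[Corollary A.5]{CN}. Lemma \ref{LemHaar} is essentially \cite[Lemma 4.6]{BN}; compare \cite[Proposition 2.1.1]{Greenberg}. The affine action in Proposition \ref{PropMin} is taken from \cite[Proposition 3.6]{CN}. Section \ref{SecBounded} condenses the descending-integer argument of \cite{BRW}.

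\section{Background and Notation}

\subsection{Conventions.}
For a point $x=(E,P)$ of $X_1(N)$ over $\overline{\Q}\subset\C$, the field $\Q(x)$ is the fixed field of those $\sigma\in\Gal_\Q$ with $(E^\sigma,P^\sigma)\cong(E,P)$. Its degree $\deg(x)$ is the size of the Galois orbit of $x$, and the pair has a model over it \cite[VI.3.2]{DR}. We say $x$ is \textbf{associated to} $\EE$ if $E\in\EE$.

\subsection{Galois Representations.}
For a non-CM curve $E/\Q$, let $G_E\subseteq\GL_2(\Z_\ell)$ be generated by $-I$ and the image of the $\ell$-adic representation. Up to conjugacy it depends only on $j(E)$. It is open \cite{Serre72} and has determinant $\Z_\ell^\times$. Its \textbf{level} is the least $\ell^n$ such that it contains every matrix congruent to $I$ modulo $\ell^n$. Labels of groups follow \cite{RSZB}; their first two entries are the level and the index.

\begin{thm}\label{ThmInput}
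Let $E/\Q$ be a non-CM elliptic curve.
\begin{enumerate}
\item \textup{(Mazur \cite{Mazur77,Mazur78})} A rational point of prime-power order on $E$ has order at most $9$. If $E$ has a rational $\ell$-isogeny, then $\ell\leq17$ or $\ell=37$.
\item \textup{(\cite[Proposition 3.3]{CN})} If $\ell$ is odd and $E$ has an $\ell$-isogeny over a field of odd degree but none over $\Q$, then $\ell=7$ and $j(E)=j_7$.
\item \textup{(\cite[Theorems 1, 2, Remark 4.2.1]{Greenberg}, \cite[Theorem 5.5]{GRSS})} Suppose $\ell\geq5$ and $E$ has a rational $\ell$-isogeny. Then $\ord_\ell[\GL_2(\Z_\ell):G_E]=0$, unless $\ell=5$ and a curve $\Q$-isogenous to $E$ has two independent rational $5$-isogenies, in which case it is $1$.
\item \textup{(\cite[Corollary 1.3.1]{RSZB}, \cite[Example 1.2]{SZ})} Suppose $\ell=3$ and $E$ has a rational $3$-isogeny. Then $G_E$ has index dividing $36$. Its level divides $9$ unless it is \textup{27.36.0.1}, in which case $E$ has exactly one rational $3$-isogeny and has a rational cyclic $9$-isogeny.
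\item \textup{(\cite[Theorem 1.1.6, Table 1]{RSZB})} If $\ell=7$ and $j(E)=j_7$, then $G_E$ is the full preimage of a subgroup $S_3\subset\PGL_2(\F_7)$. If $\ell=37$ and $E$ has a rational $37$-isogeny, then $G_E$ modulo $37$ contains a conjugate of $\mat8108$.
\end{enumerate}
\end{thm}

\subsection{Complex Multiplication.}\label{SecCMBackground}
Let $K\subset\C$ be an imaginary quadratic field, and put
\[
\psi(f)=f\prod_{p\mid f}\left(1-\left(\frac{\Delta_K}{p}\right)\frac1p\right).
\]
Note that $\psi(f')\mid\psi(f)$ if $f'\mid f$. The order $R$ of conductor $f$ has discriminant $f^2\Delta_K$ and class number
\begin{equation}\label{EqClassNo}
h(R)=[\widehat K^\times:K^\times\widehat R^\times]=\frac{h_K}{w_K}\cdot\#R^\times\cdot\psi(f),
\end{equation}
where a hat denotes $\otimes\,\widehat\Z$. A curve with endomorphism ring $R$ has $j$-invariant of degree $h(R)$. See \cite[Theorems 7.24 and 11.1]{Cox}.

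A point associated to the CM class of $K$ has the form $(\C/\Lambda,v)$, with $\Lambda\subset K$ a lattice and $v\in K/\Lambda$. The pair $(\Lambda,v)$ is unique up to $K^\times$. The main theorem of complex multiplication \cite[Theorem 5.4]{Shimura} says that if $\sigma\in\Aut(\C/K)$ restricts to the Artin symbol of $s\in\widehat K^\times$, then $\sigma$ carries this point to $(\C/s^{-1}\Lambda,s^{-1}v)$. Complex conjugation carries it to $(\C/\overline\Lambda,\overline v)$.

\section{Preliminary Results}

From here through Section \ref{SecTwo}, $\EE$ is a rational non-CM class. Fix $E_0/\Q$ in $\EE$, let $T$ be its $\ell$-adic Tate module, and let $G=G_{E_0}$ act on $V=T\otimes\Q$. In this section we express degrees as sizes of $G$-orbits and compute the odd ones.

\subsection{Marked Lattices.}
A \textbf{marked lattice} of level $\ell^k$ is a pair $y=(\Lambda,\pm v)$, where $\Lambda\subset V$ is a $\Z_\ell$-lattice and $v\in V/\Lambda$ has order $\ell^k$. Write $\deg(y)$ for the size of its $G$-orbit. A unique scaling by a power of $\ell$ makes $\Lambda\supseteq T$ with $\Lambda/T$ cyclic. Then $\Lambda/T$ is a subgroup of $E_0$, and the quotient $E_\Lambda$ has $\ell$-power torsion $V/\Lambda$. Thus $y$ defines a point $(E_\Lambda,v)$ of $X_1(\ell^k)$.

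\begin{lem}\label{LemLattice}
The point $(E_\Lambda,v)$ has degree $\deg(y)$. The degree of any point on $X_1(\ell^k)$ associated to $\EE$ is a multiple of $\deg(y)$ for some $y$ of level $\ell^k$.
\end{lem}

\begin{proof}
For $E\in\EE$ we have $\Hom(E_0,E)\cong\Z$, and the cyclic isogenies are its two generators. So isomorphism classes of pairs $(E,P)$ correspond bijectively, and Galois-equivariantly, to pairs $(C,\pm P)$ with $C\subset E_0$ cyclic and $P\in E_0/C$. Write $C=(\Lambda/T)\oplus C'$ with $\ell\nmid\#C'$. Then $(C,\pm P)$ amounts to $C'$ together with a marked lattice $(\Lambda,\pm v)$. Taking $C'=0$ gives the first claim, and forgetting $C'$ gives the second.
\end{proof}

It therefore suffices to work with marked lattices. The same proof with $k=0$ shows that $[\Q(j(E_\Lambda)):\Q]$ is the size of the orbit of $\Lambda$. It also shows that for any $E/\Q$ in $\EE$, the group $G_E$ is $G$ acting on a stable lattice.

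\begin{lem}\label{LemHaar}
Let $n_k=\deg(X_1(\ell^k)\to X_1(1))$. If $y$ has level $\ell^k$, then $n_k$ divides $[\GL(T):G]\deg(y)$.
\end{lem}

\begin{proof}
The stabilizer $\Gamma$ of $y$ in $\GL(V)$ is conjugate to a subgroup of index $n_k$ in $\GL(T)$. Haar measure on $\GL(V)$ is invariant under conjugation. Computing the measure of $G\cap\Gamma$ in two ways gives $[\GL(T):G]\deg(y)=n_k[\Gamma:G\cap\Gamma]$.
\end{proof}

\subsection{Points Fixed by Complex Conjugation.}
For the rest of this section $\ell$ is odd. Choose a basis $e_1,e_2$ of $V$ in which complex conjugation is $\iota=\diag(1,-1)$. Every $\iota$-stable lattice is the sum of its two eigenlattices, so it is a scalar multiple of some
\[
\Lambda_s=\Z_\ell\,\ell^se_1\oplus\Z_\ell\, e_2,\qquad s\in\Z.
\]
For integers $s,t$ with $s+t\geq0$, the common stabilizer of $\Lambda_s$ and $\Lambda_{-t}$ is
\[
G_{s,t}=\left\{\mat abcd\in G:\ a,d\in\Z_\ell,\ b\in\ell^s\Z_\ell,\ c\in\ell^t\Z_\ell\right\}.
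\]
When $s+t=k\geq1$, define two marked lattices of level $\ell^k$ by
\[
y^1_{s,t}=(\Lambda_s,\pm\ell^{-t}e_1),\qquad y^2_{s,t}=(\Lambda_{-t},\pm\ell^{-k}e_2).
\]
Let $A$ be the group of diagonal matrices in $G$. Let $\tau_i(k)$ be the order of the image of $A$ in $(\Z/\ell^k\Z)^\times/\{\pm1\}$ under the $i$th diagonal entry.

\begin{prop}\label{PropFormula}
Every $G$-orbit of odd size in level $\ell^k$ contains a scalar multiple of some $y^i_{s,t}$ with $s+t=k$, and its size is
\[
\deg(y^i_{s,t})=[G:G_{s,t}]\cdot\tau_i(k).
\]
The formula holds for all $y^i_{s,t}$, and $\det G_{s,t}=\det A$.
\end{prop}

\begin{proof}
The involution $\iota$ fixes some member $(\Lambda,\pm v)$ of an odd orbit. Then $\Lambda$ is the sum of its eigenlattices, and $v$ lies in one of the two summands of $V/\Lambda$. So this member is a scalar multiple of some $y^i_{s,t}$. Scalars commute with $G$ and do not change degrees.

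For $y^i_{s,t}=(\Lambda,\pm v)$, the lattices $\Lambda$ and $\Lambda+\Z_\ell v$ are $\Lambda_s$ and $\Lambda_{-t}$ up to order and scaling. Hence the stabilizer of $(\Lambda,\langle v\rangle)$ is $G_{s,t}$. It acts on $v$ by the $i$th diagonal entry modulo $\ell^k$. It remains to show that $A$ and $G_{s,t}$ have the same image in every abelian quotient of $G_{s,t}$.

Let $H$ be the closed commutator subgroup of $G_{s,t}$. Its elements satisfy $a\equiv d\equiv1\pmod\ell$, so $H$ is pro-$\ell$. For $g\in G_{s,t}$, both $\iota$ and $g\iota g^{-1}$ generate Sylow $2$-subgroups of $H\langle\iota\rangle$. By Sylow's theorem, $hg$ commutes with $\iota$ for some $h\in H$. Then $hg\in A$, so $G_{s,t}=HA$.
\end{proof}

\subsection{Minimizing the Index.}
The integers $s$ for which $\Lambda_s$ is $G$-stable form an interval, by the description of $G_{s,t}$. The interval is nonempty, and it is finite because $G$ is open. Rescale $e_1$ so that it is $-L\leq s\leq0$. Then $G=G_{0,L}$, and the stable lattices give a chain of $L$ rational $\ell$-isogenies. Thus $\ell^L$ is the largest $\ell$-power degree of a rational cyclic isogeny of any $E/\Q$ in $\EE$.

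\begin{lem}\label{LemNoIsogeny}
If $L=0$ and some marked lattice of level $\ell^k>1$ has odd degree, then $\ell=7$ and $j(E_0)=j_7$.
\end{lem}

\begin{proof}
By Proposition \ref{PropFormula}, some $G_{s,t}$ with $s+t\geq 1$ has odd index in $G=G_{0,0}$. It lies in $G_{1,0}$ or $G_{0,1}$, so it preserves a line in $E_0[\ell]$. Apply Theorem \ref{ThmInput}(2).
\end{proof}

Write $u^+(b)=\mat1b01$ and $u^-(c)=\mat10c1$. Put $\eta=0$ if $u^+(1)\in G$ and $\eta=1$ otherwise, and set
\[
\nu(k)=\begin{cases}\max(0,k-L)&\text{if }k\leq L+1,\\ k-L-\eta&\text{if }k\geq L+2.\end{cases}
\]

\begin{prop}\label{PropMin}
Suppose $L\geq1$ and $G$ contains $u^+(\ell)$ and $u^-(\ell^{L+1})$. Fix $i\in\{1,2\}$ and $k\geq1$. Every $y^i_{s,t}$ of level $\ell^k$ has degree divisible by $\ell^{\nu(k)}\tau_i(k)$, and one has exactly this degree. Its curve may be taken to have rational $j$-invariant, unless $\eta=1$ and $k\geq L+2$, when it may be taken $\ell$-isogenous to such a curve.
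\end{prop}

\begin{proof}
Let $s\geq0$ and $t\geq L$. The group $G_{s,t}$ acts on $\F_\ell$ by $z\mapsto(az+\ell^{-s}b)/d$, and the stabilizer of $0$ is $G_{s+1,t}$. Here $\iota$ acts as $z\mapsto-z$, so if $g$ moves $0$ then $g\iota g^{-1}\iota$ is a nonzero translation. Hence $[G_{s,t}:G_{s+1,t}]$ is $1$ or $\ell$. It is $\ell$ if $s\geq1$, because $u^+(\ell^s)\in G$. It is also $\ell$ if $(s,t)=(0,L)$, because $\Lambda_1$ is not stable. In the same way, $[G_{s,t}:G_{s,t+1}]=\ell$ if $t\geq L+1$ or $(s,t)=(0,L)$.

Next, $G_{0,L+1}\neq G_{1,L+1}$ if and only if $u^+(1)\in G$. Indeed, suppose $g\in G_{0,L+1}$ has $b$ a unit. Multiplying on the left by $u^-(-c/a)\in G$, we may assume $c=0$. Then $\iota g^{-1}\iota g=u^+(2b/a)$, which topologically generates $u^+(\Z_\ell)$. The converse is clear. Altogether, for $s,r\geq0$,
\begin{equation}\label{EqIndex}
[G:G_{s,L+r}]=\begin{cases}\ell^{s+r}&\text{if }sr=0,\\ \ell^{s+r-\eta}&\text{if }s,r\geq1.\end{cases}
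\end{equation}
A negative $s$ or $r$ may be replaced by $0$ without changing the group. Subject to $s+r=k-L$, the index is therefore a power of $\ell$ with minimum $\ell^{\nu(k)}$. If $\eta=1$ and $k\geq L+2$, the minimum is attained both at $s=1$ and at $r=1$. Otherwise it is attained both at $s=0$ and at $r=0$. The lattices of $y^1_{s,L+r}$ and $y^2_{s,L+r}$ are $\Lambda_s$ and $\Lambda_{-L-r}$, so Proposition \ref{PropFormula} completes the proof.
\end{proof}

\section{Properties of Minimal Torsion Curves}\label{SecBounded}

We show that finitely many curves of $\EE$ attain the least degree in all levels $\ell^k$.

\begin{proof}[Proof of Theorem \ref{ThmBounded}]
Let $d_k$ be the least degree in level $\ell^k$. By Lemmas \ref{LemLattice} and \ref{LemHaar}, $a_k=[\GL(T):G]\,d_k/n_k$ is a positive integer. For $k'\geq k$, a point of degree $d_k$ lifts to a point of level $\ell^{k'}$ on the same elliptic curve, of degree at most $d_kn_{k'}/n_k$. So the sequence $a_k$ is non-increasing, hence constant from some $k_0$ on. The same lifting shows that a minimal torsion curve of level $\ell^{k_0}$ is minimal in every higher level. Choose one minimal torsion curve for each $k\leq k_0$, and let $C$ bound the degrees of their cyclic isogenies to $E_0$.
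\end{proof}

\section{Non-CM Classes and Primes $\ell\geq5$}

For these primes $G$ is so large that $\eta=0$ and $\tau_i(k)$ is determined modulo $\ell$, apart from one class.

\begin{prop}\label{PropLarge}
Let $\ell\geq5$, and suppose $X_1(\ell^k)$ has a point of odd degree associated to $\EE$. Then $\ell\leq13$. The least odd degree divides all the others, and it equals
\[
\begin{cases}
5^{\max(0,2k-3)}&\text{if $\ell=5$ and some $E/\Q$ in $\EE$ has a rational cyclic $25$-isogeny},\\
5^{2k-2}&\text{if $\ell=5$ otherwise},\\
9\cdot7^{\max(0,2k-3)}&\text{if $\ell=7$ and $j_7\in j(\EE)$},\\
7^{2k-2}&\text{if $\ell=7$ and some $E/\Q$ in $\EE$ has a rational point of order $7$},\\
3\cdot7^{2k-2}&\text{if $\ell=7$ otherwise},\\
5\cdot11^{2k-2}&\text{if $\ell=11$},\\
3\cdot13^{2k-2}&\text{if $\ell=13$}.
\end{cases}
\]
It is attained with rational $j$-invariant, except that in the third case with $k\geq2$ we use a curve $7$-isogenous to one with $j$-invariant $j_7$. Points of odd degree then exist for every $k$.
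\end{prop}

\begin{proof}
Suppose $L\geq1$. The group $G$ lies in the group $\Gamma_0(\ell^L)$ of matrices in $\GL_2(\Z_\ell)$ with $\ell^L\mid c$, whose index is $(\ell+1)\ell^{L-1}$. By Theorem \ref{ThmInput}(3), either $L=1$ or $(\ell,L)=(5,2)$, and $[\Gamma_0(\ell^L):G]$ is prime to $\ell$. So $G$ contains the normal pro-$\ell$ subgroup of $\Gamma_0(\ell^L)$ defined by $a\equiv d\equiv1\pmod\ell$. Hence Proposition \ref{PropMin} applies with $\eta=0$ and $\tau_i(k)=\tau_i(1)\ell^{k-1}$. The least degree of a $y^i_{s,t}$ is
\[
\tau_i(1)\cdot\ell^{\,k-1+\max(0,k-L)},
\]
and it divides the others. It remains to find the possible odd values of $\tau_i(1)$.

This number divides $(\ell-1)/2$ and is the degree of a point on $X_1(\ell)$. Some $\tau_i(1)$ equals $1$ exactly when some $E/\Q$ in $\EE$ has a rational point of order $\ell$. By Theorem \ref{ThmInput}(1), an odd value must be $1$ for $\ell=5$, either $1$ or $3$ for $\ell=7$, $5$ for $\ell=11$, and $3$ for $\ell=13$, while there is none for $\ell=17$. The only other prime is $37$. There both $\tau_i(1)$ are even, by Theorem \ref{ThmInput}(5), since $8$ has order $6$ in $\F_{37}^\times/\{\pm1\}$.

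Now suppose $L=0$. Then $\ell=7$ and $j(E_0)=j_7$ by Lemma \ref{LemNoIsogeny}. For this class, $G$ is the preimage of $S_3\subset\PGL_2(\F_7)$, which fixes no line. It contains all scalars, so $\tau_i(k)=3\cdot7^{k-1}$. The stabilizer in $S_3$ of either eigenline of $\iota$ is $\langle\iota\rangle$. Since $G$ has level $7$, it follows that
\[
[G:G_{s,t}]=3\cdot7^{\max(0,s-1)+\max(0,t-1)}\qquad(s+t=k\geq1).
\]
The minimum is $3\cdot7^{\max(0,k-2)}$, attained at $s=0$ if $k=1$ and at $s=1$ if $k\geq2$. Apply Proposition \ref{PropFormula}.
\end{proof}

\section{Non-CM Classes and $\ell=3$}

Here $\eta$ can be $1$, and we need one more invariant. Put $\epsilon=0$ if $4I\in G$ and $\epsilon=1$ otherwise.

\begin{prop}\label{PropThree}
There is a point of odd degree on $X_1(3^k)$ associated to $\EE$ if and only if $L\geq1$. In that case the least odd degree is
\[
3^{\max(0,k-1-\epsilon)+\nu(k)}.
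\]
It divides all the other odd degrees and is a multiple of $3^{\max(0,2k-4)}$. It is attained with rational $j$-invariant, except that for $\eta=1$ and $k\geq L+2$ we use a curve $3$-isogenous to one with rational $j$-invariant.
\end{prop}

\subsection{Proof of Proposition \ref{PropThree}.}
By Lemma \ref{LemNoIsogeny} we may assume $L\geq1$. The curves attached to $\Lambda_{-1}$ and $\Lambda_{1-L}$ have two rational $3$-isogenies if $L\geq2$, and no rational cyclic $9$-isogeny if $L=1$. By Theorem \ref{ThmInput}(4), $G$ has level dividing $9$ on both lattices. So $G$ contains $u^+(3)$, $u^-(3^{L+1})$, and all diagonal matrices congruent to $I$ modulo $9$. In particular, Proposition \ref{PropMin} applies.

The group $A$ also contains $\diag(\pm1,\pm1)$. It is therefore the full preimage of a subgroup $\overline A$ of $((\Z/9\Z)^\times/\{\pm1\})^2\cong\F_3^2$, where $4I$ corresponds to $(1,1)$. Since $\det A=\det G=\Z_3^\times$, the group $\overline A$ is not contained in the line spanned by $(1,-1)$. If $\epsilon=0$, then $\tau_1(k)=\tau_2(k)=3^{k-1}$. If $\epsilon=1$, then $\overline A$ must be a coordinate axis, and $\{\tau_1(k),\tau_2(k)\}=\{3^{k-1},3^{\max(0,k-2)}\}$. Propositions \ref{PropFormula} and \ref{PropMin} now give the formula and the curves attaining it. Finally, $n_k=4\cdot3^{2k-2}$ and $[\GL(T):G]$ divides $36$, so every degree is a multiple of $3^{\max(0,2k-4)}$ by Lemma \ref{LemHaar}. \qed

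\subsection{Translation into Labels.}
In \cite[Proposition 6.1]{BRW} the answer is stated in terms of labels. The following lemma is needed only to put Proposition \ref{PropThree} in that form.

\begin{lem}\label{LemLabels}
Let $\ell=3$ and $L\geq1$, and consider the two ends $\Lambda_0$, $\Lambda_{-L}$ of the chain of stable lattices.
\begin{enumerate}
\item $\eta=0$ if and only if the level of $G$ on $\Lambda_0$ divides $3^L$.
\item $\epsilon=0$ if and only if $G$ has the same label on both ends.
\end{enumerate}
\end{lem}

\begin{proof}
We use the factorization $g=u^-(c/a)\diag(a,\det(g)/a)\,u^+(b/a)$.

(1) Equation \eqref{EqIndex} is symmetric in $s$ and $r$, so $\eta=0$ is also equivalent to $u^-(3^L)\in G$. This gives one direction. If $\eta=0$, it suffices to show that $A$ contains the diagonal matrices congruent to $I$ modulo $3^L$. We know this for $L\geq2$. For $L=1$, factoring $u^+(1)u^-(3)$ gives $\diag(4,1/4)\in A$, and so $\overline A=\F_3^2$.

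(2) By Proposition \ref{PropFormula} and \eqref{EqIndex}, the least odd degrees on $X_1(9)$ for the two end curves are $3^{\nu(2)}\tau_1(2)$ and $3^{\nu(2)}\tau_2(2)$. These differ if $\epsilon=1$, so the labels differ. If $\epsilon=0$, then $A$ contains all scalars and is thus stable under exchanging the diagonal entries. Choose $g\in G$ outside the proper subgroups $G_{1,L}$ and $G_{0,L+1}$, and put
\[
h=\iota g^{-1}\iota g=\frac{1}{\det g}\begin{pmatrix}ad+bc&2bd\\2ac&ad+bc\end{pmatrix},\qquad w=\begin{pmatrix}0&bd\\ac&0\end{pmatrix}.
\]
The groups $A$, $u^+(3^\eta\Z_3)$, and $u^-(3^{L+\eta}\Z_3)$ generate $G_{\eta,L+\eta}$, which has index $3^\eta$. Together with $h$ they generate $G$. Conjugation by $w$ fixes $h$, preserves $A$, and exchanges the two unipotent groups. So $w$ normalizes $G$, and $w\Lambda_0=3^L\Lambda_{-L}$.
\end{proof}

The chains of labels are listed by Rakvi \cite[Theorem 1.1 and \S3]{Rakvi}. Lemma \ref{LemLabels} and Proposition \ref{PropThree} give the least odd degrees below, which agree with \cite[Proposition 6.1]{BRW}. For $k=1$ the value is always $1$.
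\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccc|ccc}
chain&$L$&$\eta$&$\epsilon$&$k=2$&$k=3$&$k\geq4$\\ \hline
3.4.0.1, 3.4.0.1&1&0&0&9&81&$3^{2k-2}$\\
9.12.0.2, 9.12.0.2&1&1&0&9&27&$3^{2k-3}$\\
9.36.0.8, 9.36.0.8&1&1&0&9&27&$3^{2k-3}$\\
9.36.0.7, 9.36.0.9&1&1&1&3&9&$3^{2k-4}$\\
9.12.0.1, 3.12.0.1, 9.12.0.1&2&0&0&3&27&$3^{2k-3}$\\
9.36.0.6, 9.36.0.3, 9.36.0.6&2&0&0&3&27&$3^{2k-3}$\\
9.36.0.4, 9.36.0.1, 9.36.0.5&2&0&1&1&9&$3^{2k-4}$\\
27.36.0.1, 9.36.0.2, 27.36.0.1&2&1&0&3&27&$3^{2k-4}$
\end{tabular}
\end{center}

\section{Non-CM Classes and $\ell=2$}\label{SecTwo}

Let $H$ be the kernel of the action of $G$ on $E_0[2]$, so that $G/H\subseteq\GL_2(\F_2)\cong S_3$.

\begin{prop}\label{PropTwo}
\leavevmode
\begin{enumerate}
\item Suppose $E_0$ has a rational point of order $2$. There is a point of odd degree on $X_1(2^k)$ associated to $\EE$ if and only if some $E/\Q$ in $\EE$ has a rational point of order $2^k$. Then $k\leq3$ and the least degree is $1$.
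\item Suppose not. There is a point of odd degree if and only if $k=1$, or $k=2$ and either \textup{(a)} $G/H$ has order $3$, or \textup{(b)} $H$ acts on $E_0[4]$ through $\pm1$. The least odd degree is then $3$. It is attained on $E_0$, except that in case \textup{(a)} with $k=2$ we use a $2$-isogenous curve with cubic $j$-invariant.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), $G$ is a pro-$2$ group, so an orbit of odd size is a single point. Apply Lemma \ref{LemLattice} and Theorem \ref{ThmInput}(1).

For (2) we use the tree of lattices in $V$ up to scaling \cite[Chapter II, \S1]{Trees}. The vertices at distance $r$ from $o=[T]$ correspond to the cyclic subgroups of order $2^r$ in $E_0$. A marked lattice gives a path of length $k$ from $[\Lambda]$ to $[\Lambda+\Z_2v]$, and its stabilizer fixes this path pointwise. For $k\leq2$ the two stabilizers are equal, since $\pm v$ are the only generators of $\langle v\rangle$.

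Now $G$ permutes the three neighbors of $o$ transitively, so it fixes no vertex but $o$. The stabilizer $S$ of a neighbor $o_1$ is a pro-$2$ group of index $3$. Any odd orbit of marked lattices contains a point fixed by $S$, and so has size $3$. We must find the lengths of the paths fixed by $S$. The edge from $o$ to $o_1$ settles $k=1$.

Suppose $S$ fixes a vertex at distance $r\geq1$ from $o$. The normal subgroup $H$ then fixes all $G$-conjugates of this vertex. So $H$ preserves three cyclic subgroups of order $2^r$ with distinct points of order $2$. They have generators of the form $Q_1$, $Q_2$, $Q_1+Q_2$, and hence $H$ acts on $E_0[2^r]$ by scalars. The determinant therefore induces a surjection
\[
G/H\longrightarrow(\Z/2^r\Z)^\times/\text{squares}.
\]

If $G/H$ has order $3$, this forces $r=1$. The vertices fixed by $S=H$ are $o$ and its neighbors. The longest fixed paths have length $2$, and they start at neighbors of $o$.

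If $G/H\cong S_3$, it forces $r\leq2$. The only neighbor of $o$ fixed by $S$ is $o_1$, so every fixed vertex is within distance $1$ of $o_1$. Thus no fixed path has length $3$. A fixed path of length $2$ requires a vertex with $r=2$, which gives (b). Conversely, assume (b). Complex conjugation $\iota$ has determinant $-1$, so $\iota\notin H$. It has an eigenvector in $T\smallsetminus2T$. The resulting cyclic subgroup of order $4$ in $E_0$ is preserved by $H\langle\iota\rangle$, which has index $3$.
\end{proof}

\begin{remark}
In \cite[Proposition 7.1]{BRW}, condition (b) appears as the label 4.8.0.2. By \cite{RZB}, this is the only $2$-adic image containing $-I$ that satisfies (b) and has no fixed point of order $2$. The classification serves here only to name the group.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmOdd}]
Propositions \ref{PropLarge}, \ref{PropThree}, and \ref{PropTwo} give everything except a class attaining each column. For $\ell=2,3,7$, take non-CM curves over $\Q$ with rational points of order $8,9,7$, respectively. (The lifts of a rational point of $X_1(9)$ have degree at most $3^{2k-4}$, hence exactly that.) The class of $j_7$ was treated in Proposition \ref{PropLarge}. For $\ell=5$, the curves of conductor $11$ provide a rational point of order $5$ and a rational cyclic $25$-isogeny. For $\ell=11$, take $j=-11^2$, which has a rational $11$-isogeny. For $\ell=13$, take a non-CM curve over $\Q$ with a point of order $13$ over a cubic field \cite{Najman}.
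\end{proof}

\section{CM Elliptic Curves}

In this section we prove Theorem \ref{ThmCM}, using only the facts in \S\ref{SecCMBackground}. Write $K=\Q(\sqrt D)$ with $D$ squarefree, and put
\[
N=\ell^k,\qquad B=h_K\,\ell^{k-1}(\ell-1)/w_K.
\]
Call $N$ \textbf{exceptional} if $N=2$, or if $N=3$ and $3$ ramifies in $K$.

\subsection{The Order Attached to a Point.}
Let $x=(E,P)$ be a point on $X_1(N)$ associated to $\EE$. Embed $\End(E)$ in $K$ by its action on the tangent space, and put
\[
R=\{\alpha\in\End(E):\alpha P\in\langle P\rangle\}.
\]
This is an order containing $\Z+N\End(E)$. Let $f$ be its conductor, let $\mu=\ord_\ell f$, and let $\lambda:R\to\Z/N\Z$ give its action on $P$. Put $\kappa=2$ if $K\subseteq\Q(x)$ and $\kappa=1$ otherwise, so that $\deg(x)=\kappa[K(x):K]$.

\begin{lem}\label{LemCMDegree}
If $N$ is not exceptional, then $\deg(x)=\kappa B\psi(f)$. If $N\leq3$, then $\deg(x)=\kappa h(R)$.
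\end{lem}

\begin{proof}
Write $x=(\C/\Lambda,v)$. The ideles preserving both $\Lambda$ and $\Lambda+\Z v$ form the group $\widehat R^\times$. So the stabilizer $U$ of $(\Lambda,v)$ is the kernel of $\lambda:\widehat R^\times\to(\Z/N\Z)^\times$. This map is onto, since $\widehat\Z^\times\subseteq\widehat R^\times$. By the main theorem of complex multiplication,
\[
[K(x):K]=[\widehat K^\times:K^\times U]=h(R)\,[\widehat R^\times:R^\times U]=h(R)\,[(\Z/N\Z)^\times:\lambda(R^\times)].
\]
For $N\leq3$ the last index is $1$. Suppose a unit $\zeta\neq1$ fixes $P$. Either $\zeta=-1$ and $N=2$, or $N$ divides $\Nm(\zeta-1)\leq3$, where the value $3$ occurs only for $D=-3$. So $\lambda$ is injective on $R^\times$ unless $N$ is exceptional, and \eqref{EqClassNo} gives the result.
\end{proof}

For $\ell$ not split, put $e=0$ if $\ell$ is inert and $e=1$ if $\ell$ is ramified.

\begin{lem}\label{LemConductor}
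\leavevmode
\begin{enumerate}
\item If $\ell$ is not split, then $2\mu+e\geq k$.
\item If $\kappa=1$, then $\gcd(N^2,4N)$ divides $f^2\Delta_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R=\Z[\theta]$. After subtracting an integer from $\theta$, we have $\theta P=0$. Then $\overline\theta\theta P=0$, so $N\mid\Nm\theta$.

(1) There is only one prime of $K$ above $\ell$. So $N\mid\Nm\theta$ implies that $\theta$ is divisible in $\OO_K$ by $\ell^{\lceil k/2\rceil}$ in the inert case and by $\ell^{\lfloor k/2\rfloor}$ in the ramified case. The same power of $\ell$ divides $f$.

(2) If $\kappa=1$, some $\sigma\in\Gal_\Q$ fixes $x$ and is nontrivial on $K$. An isomorphism $(E^\sigma,P^\sigma)\cong(E,P)$ carries the endomorphism $\theta^\sigma$ to $\overline\theta$. Thus $\overline\theta P=0$ as well, and $N\mid\Tr\theta$. Now use $f^2\Delta_K=(\Tr\theta)^2-4\Nm\theta$.
\end{proof}

\subsection{$\ell$ split in $K$.}

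\begin{prop}\label{PropSplit}
If $\ell$ is split and $N>2$, the least degree is $2B$. It is attained on $\C/\OO_K$.
\end{prop}

\begin{proof}
If $\kappa=1$, Lemma \ref{LemConductor}(2) gives $\ell\mid f$ for odd $\ell$ and $4\mid f$ for $\ell=2$. Either way $\psi(f)\geq2$. So $\kappa\psi(f)\geq2$ for every point. Conversely, let $E=\C/\OO_K$ and let $\mathfrak l$ be a prime above $\ell$. The group $E[\mathfrak l^k]$ is cyclic of order $N$, and a generator has $f=1$.
\end{proof}

\subsection{$\ell$ inert or ramified in $K$.}
Define
\[
m=\begin{cases}\lfloor k/2\rfloor&\text{if }\ell\mid D,\\ \lceil k/2\rceil+1&\text{if $\ell=2$ is inert},\\ \lceil k/2\rceil&\text{otherwise}.\end{cases}
\]

\begin{prop}\label{PropNonsplit}
If $\ell$ is not split and $N$ is not exceptional, the least degree is $B\psi(\ell^m)$. It is attained by a curve whose CM order has conductor $\ell^{\lfloor k/2\rfloor}$. For $k\geq4$, the CM order of every minimal torsion curve has conductor divisible by $\ell^{\lfloor k/2\rfloor-1}$, and so
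\[
[\Q(j_{min}):\Q]\geq \tfrac13\,h_K\,\psi(\ell^{\lfloor k/2\rfloor-1}).
\]
\end{prop}

\begin{proof}
We first show that $\kappa\psi(f)\geq\psi(\ell^m)$ for every point. If $\ell$ is odd or $\ell\mid D$, Lemma \ref{LemConductor}(1) gives $\mu\geq m$. Otherwise $\ell=2$, $D$ is odd, and $k\geq2$. If $\kappa=1$, part (2) of the lemma gives $2\mu+\ord_2\Delta_K\geq k+2$, that is, $\mu\geq m$. If $\kappa=2$, part (1) gives $\mu\geq\max(1,m-1)$, so $2\psi(f)\geq\psi(2^{\mu+1})\geq\psi(2^m)$.

Next we attain the bound. Write $\OO_K=\Z[\omega]$, where $\omega=\sqrt D$ if $D\not\equiv1\pmod4$. If $D\equiv1\pmod 4$, take $\omega=(N+\sqrt D)/2$ for odd $\ell$ and $\omega=(1+\sqrt D)/2$ for $\ell=2$. Put
\[
\beta=\ell^{\lfloor k/2\rfloor}\omega,\qquad E=\C/\Z[\beta],\qquad P=\beta/N.
\]
Since $\beta P=\Tr(\beta)P-\Nm(\beta)/N$, an integer multiple $t\beta$ lies in $R$ whenever $N\mid t\Nm\beta$. Hence $f\mid\ell^{\lceil k/2\rceil}$. If $\ell\mid D$, then $\ell\mid\Nm\omega$ and $f=\ell^{\lfloor k/2\rfloor}$. Unless $\ell=2$ is inert, we have $N\mid\Tr\beta$, so $\overline P=-P$; complex conjugation then fixes $x$, and $\kappa=1$. In every case $\kappa\psi(f)\leq\psi(\ell^m)$.

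Finally, let $(E,P)$ be any point of least degree, so that $\mu\leq m$. Let $\mu_0$ be the $\ell$-adic valuation of the conductor of $\End(E)$. The index $t=[\End(E):R]$ divides $N$, so it equals $\ell^{\mu-\mu_0}$. For $\alpha\in\End(E)$, the point $\alpha(tP)=(t\alpha)P$ lies in $\langle P\rangle$ and is killed by $N/t$, so it lies in $\langle tP\rangle$. Thus the order attached to $(E,tP)$ is all of $\End(E)$. Lemma \ref{LemConductor}(1) for this point gives $2\mu_0+e\geq k-(\mu-\mu_0)$. Therefore
\[
\mu_0\geq k-m-e\geq\lfloor k/2\rfloor-1,
\]
and \eqref{EqClassNo} gives the bound on $[\Q(j_{min}):\Q]$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCM}.}
We have $\psi(\ell^m)=\ell^{m-1}(\ell+1)$ for $\ell$ inert and $\psi(\ell^m)=\ell^m$ for $\ell$ ramified. Also $k+\lceil k/2\rceil-2=\lfloor3(k-1)/2\rfloor$. So Propositions \ref{PropSplit} and \ref{PropNonsplit} give the theorem unless $N$ is exceptional.

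For exceptional $N$, every point has degree $\kappa h(R)\geq h_K$. Let $E=\C/\OO_K$. If $\ell\OO_K=\mathfrak l^2$, a generator $P$ of $E[\mathfrak l]$ has $f=1$ and $\overline P=\pm P$, so it gives degree $h_K$. If $N=2$ is unramified, then $P=1/2$ has $\kappa=1$ and $f=2$, so it gives degree $2h_K\psi(2)/w_K$. When $2$ splits, this is $2h_K/w_K=h_K$. When $2$ is inert, it is $6h_K/w_K$, which is minimal because every point has $2\mid f$ by Lemma \ref{LemConductor}(1). \qed

\end{document}
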